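\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}

\newcommand{\prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{{\rm d}}
\newcommand{\e}{{\rm e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cD}{\mathcal D}
\newcommand{\cA}{\mathcal A}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Risk models with state-dependent gains and losses:\\
when is a dividend barrier optimal?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study de Finetti's dividend problem for a surplus process whose drift, volatility, upward jumps
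and downward jumps all depend on its current level. The dual risk model with additive and
proportional gains is one example. We prove that one dividend barrier, possibly combined with a
liquidation level, is optimal under an explicit unimodality condition on the net profit rate and
the tails of the losses. Apart from regularity, nothing is required of the volatility, and the
gains need only be monotone in the level. We also show that the condition is necessary if the
conclusion is to hold for all models with the given losses and, up to a constant, the given profit
rate. The criterion unifies the classical barrier theorems for diffusions and for spectrally
positive and spectrally negative L\'evy processes. It applies to proportional and branching gains,
to insurers with risky investments, and to the harvesting of populations exposed to catastrophes.
\end{abstract}

\section{Introduction}

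The subject of this paper is a company whose gains and losses depend on its size. Starting from a
capital $x>0$, its surplus satisfies
\begin{equation}\label{sde}
U(t)=x+\int_0^t\mu(U(s))\dd s+\int_0^t\sigma(U(s))\dd B(s)
+\int_0^t\!\int_{\cZ}\gamma(U(s-),z)\widetilde N(\dd s,\dd z)-L(t).
\end{equation}
Here $B$ is a Brownian motion, $\widetilde N$ is the compensated version of a Poisson random
measure $N$ with $\sigma$-finite intensity $\dd s\,\nu(\dd z)$, and $L(t)$ is the amount of
dividends paid in $[0,t]$. Jumps with $\gamma>0$ are called gains and jumps with $\gamma<0$ losses.
The volatility $\sigma\geq0$ may vanish, and the jumps may have infinite variation.

The motivating example is the dual model of Boxma, Frostig and Palmowski \cite{BFP} with Poisson
arrivals, in which a gain takes the surplus from $u$ to $(1+a)u+C$. For $C\equiv0$ they approximate
the dividends paid under a fixed barrier, and they propose the study of wider classes of
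size-dependent gains. Behind any such calculation lies the question whether a barrier is the right
strategy at all. We answer this question for the general model \eqref{sde}.

To be precise, let $\tau:=\inf\{t\geq0:U(t)\leq0\}$ be the ruin time. A strategy consists of a
filtered space carrying $B$ and $N$, an adapted nondecreasing c\`adl\`ag process $L$ with $L(0-)=0$,
and a solution $U$ of \eqref{sde} up to time $\tau$, such that $U(t)\geq0$ whenever $L$ jumps at $t$.
For a discount rate $q>0$ the value function is the supremum over all strategies
\begin{equation}\label{value}
v(x):=\sup\E_x\left[\int_{[0,\tau]}\e^{-qt}\dd L(t)+\int_0^\tau\e^{-qt}r(U(t))\dd t\right].
\end{equation}
The running reward $r$ is bounded and continuous, and $r=0$ is de Finetti's problem. We call
$F(x):=v(x)-x$ the \emph{excess value}. It is nonnegative and nondecreasing, since any part of the
capital can be paid out at once. We put $F=0$ on $(-\infty,0]$.

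For $0\leq\ell<b$, the \emph{band strategy} $(\ell,b)$ reflects the surplus at $b$, and pays out
whatever is left when the surplus first falls to or below $\ell$. For $\ell=0$ this is the barrier
strategy. We say that the problem has a \emph{one-band solution} if some band strategy is optimal
for all $x>0$, or if $F$ is constant. The second case is the familiar barrier at zero, where nothing
is gained by retaining capital.

The answer is expressed in terms of the \emph{net profit rate} $h$ and the \emph{loss tail} $K$:
\begin{align}
h(x)&:=\mu(x)+d(x)-qx+r(x),\qquad d(x):=\int_{\cZ}(x+\gamma(x,z))^-\nu(\dd z),\label{hdef}\\
K(x,y)&:=\nu\{z:x+\gamma(x,z)<y\},\qquad 0<y<x.\label{Kdef}
\end{align}
The term $d$ accounts for limited liability. A function $H$ is called unimodal if there are no
$x_1<x_2<x_3$ with $H(x_2)<\min\{H(x_1),H(x_3)\}$. Our two conditions are the following.
\begin{itemize}
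\item[(G)] For every $y>0$, the rate $\nu\{z:x+\gamma(x,z)>y\}$ is nondecreasing in $x\in(0,y)$.
\item[(Q)] For every $c>0$ and every bounded measurable $\rho\geq0$, the function
\begin{equation}\label{H}
H(x):=h(x)-\int_0^cK(x,y)\rho(y)\dd y
\end{equation}
is unimodal on $(c,\infty)$.
\end{itemize}
Condition (G) says that a larger company overshoots a given target at least as often as a smaller
one. Without losses, (Q) says that $h$ is unimodal. For a L\'evy process with $r=0$, it holds when
the tail of the negative jumps is log-convex.

Under the standing assumptions of Section~\ref{sec:excess} we prove three things.
(i) Conditions (G) and (Q) imply a one-band solution (Theorem~\ref{main}).
(ii) If there are no losses and $h$ is nonincreasing, then a barrier is optimal even without (G)
(also Theorem~\ref{main}).
(iii) In both statements the condition on $h$ and $K$ is necessary, in the sense of
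Theorem~\ref{converse}.

The proof uses neither scale functions nor concavity of $v$. Suppose that dividends are paid on an
interval lying between two intervals on which they are retained. We cut $F$ off at the bottom of the
middle interval and evaluate the optimality equation at three points. This produces a function of
the form \eqref{H} with a dip, which (Q) forbids. The argument is carried out in a regularized
model, chosen so that (G) and (Q) survive the regularization.
\\

\noindent
{\bf Related literature}.
Barrier theorems have so far been obtained for separate classes of processes. For diffusions,
Shreve, Lehoczky and Gaver \cite{SLG} assume $\mu'\leq q$. Alvarez and Shepp \cite{AS} and Alvarez
and Virtanen \cite{AV} treat unimodal $\mu(x)-qx$; the use of the net profit rate in
Section~\ref{sec:excess} comes from this line of work. For the dual model, optimal barriers were
computed by Avanzi et al.\ \cite{AGS}, and Bayraktar et al.\ \cite{BKY} proved optimality for
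spectrally positive L\'evy processes. Marciniak and Palmowski \cite{MPdual} allow a level-dependent
cost rate $p$ with $-p'<q$, keeping i.i.d.\ gains. They conjecture that barriers can fail for
general $p$, and Section~\ref{sec:nec} confirms this. Variants of the model of \cite{BFP} with
dependencies are studied by Dimitriou \cite{Dim}.

In the presence of losses a barrier need not be optimal; see Azcue and Muler \cite{AM}. For
spectrally negative L\'evy processes, the work of Avram et al.\ \cite{APP}, Loeffen \cite{Loe} and
Kyprianou et al.\ \cite{KRS} led to the log-convex tail condition of Loeffen and Renaud \cite{LR}.
Yuen and Yin \cite{YY} conjectured that, for a log-convex density of the negative jumps, arbitrary
positive jumps may be added. Level-dependent models without upward jumps appear in Paulsen and
Gjessing \cite{PG} (investments), Albrecher and Thonhauser \cite{AT} (interest; a barrier is optimal
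for exponential claims), and Alvarez and Rakkolainen \cite{AR} (jump diffusions). Sufficient
conditions of a different kind are stated in \cite{MP} for compound Poisson claims without
volatility. Singular control of two-sided L\'evy processes without ruin is treated in \cite{NY,MMO},
and Miao \cite{Miao} characterizes barrier optimality in renewal risk models. We know of no earlier
general criterion that allows level-dependent upward jumps.
\\

\noindent
{\bf Organization of the paper}.
Section~\ref{sec:excess} lists the assumptions and prepares two tools. The central argument is in
Section~\ref{sec:reg}, and Section~\ref{sec:gen} removes the regularization. Necessity is proved in
Section~\ref{sec:nec}. Section~\ref{sec:appl} gives applications, among them the optimal barrier for
the model of \cite{BFP}. Some open questions are collected in Section~\ref{sec:open}.

\section{The excess value and stability of the surplus}\label{sec:excess}

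Put $\psi(u):=|u|\wedge u^2$ and $\Delta_{x,y}(z):=\gamma(x,z)-\gamma(y,z)$. The following
assumptions hold throughout.
\begin{itemize}
\item[(A1)] There is a measurable set $\cZ_0\subset\cZ$ such that $x\mapsto x+\gamma(x,z)$ is
nondecreasing for $z\in\cZ_0$. For every $R$ there are a constant $C$ and a function $\bar\gamma$
with $\int\psi(\bar\gamma)\dd\nu<\infty$ such that, for $x,y\in[0,R]$, we have
$|\gamma(x,\cdot)|\leq\bar\gamma$ and
\[
|\mu(x)-\mu(y)|+|\sigma(x)-\sigma(y)|^2+\int_{\cZ_0}\psi(\Delta_{x,y})\dd\nu
+\int_{\cZ\setminus\cZ_0}|\Delta_{x,y}|\dd\nu\leq C|x-y|.
\]
\item[(A2)] $\nu\{z:x+\gamma(x,z)=0\}=0$ for every $x>0$.
\item[(A3)] There is an $\bar x>0$ such that $h\leq0$ on $[\bar x,\infty)$.
\end{itemize}
Assumption (A1) is a local Yamada--Watanabe condition of the type used by Fu and Li \cite{FL}. It
allows level-dependent jump rates, through thinning. Assumption (A2) does not exclude total losses,
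which can be written as jumps to a negative level. Assumption (A3) keeps the barrier finite.

By (A1), the map $x\mapsto\gamma(x,\cdot)$ is continuous in $L^1$ on every set of finite
$\nu$-measure, such as $\{\bar\gamma>\delta\}$. Hence $d$ and $h$ are finite and continuous on
$(0,\infty)$. They may be unbounded near $0$. We write $\tau_y$ for the first time a process is at
or below $y$, and $\tau_y^+$ for the first time it is above $y$.

\subsection{The excess value as an integral}

Take any strategy and a bounded stopping time $\theta\leq\tau\wedge\tau_R^+$. A deficit can only be
caused by a loss, so the compensation formula gives
\begin{equation}\label{deficit}
\E_x\left[\e^{-q\theta}U(\theta)^-\right]=\E_x\int_0^\theta\e^{-qt}d(U(t))\dd t ,
\end{equation}
and the same holds with $q=0$. If $\theta\leq t$, then
$\E_xU(\theta)^-\leq\eta+t\int_{\{\bar\gamma>\eta\}}\bar\gamma\,\dd\nu$ for every $\eta>0$.
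Moreover, $h-d$ is bounded on $(0,R]$. So there is a finite function $\omega$, depending on $R$ but
not on $x$ or the strategy, such that
\begin{equation}\label{omega}
\E_x\int_0^{t\wedge\tau\wedge\tau_R^+}|h(U(s))|\dd s\leq\omega(t),\qquad\omega(0+)=0.
\end{equation}
Integrating $\e^{-qt}U(t)$ by parts and adding \eqref{deficit}, we get
\begin{equation}\label{identity}
\E_x\left[\int_{[0,\theta]}\e^{-qt}\dd L+\int_0^\theta\e^{-qt}r(U)\dd t+\e^{-q\theta}U(\theta)^+\right]
=x+\E_x\int_0^\theta\e^{-qt}h(U)\dd t .
\end{equation}
The left side is the payoff of following the strategy and liquidating at $\theta$. For
$\theta=\tau\wedge\tau_R^+\wedge R$, its lower limit as $R\to\infty$ is at least the payoff of the
original strategy. Thus $F(x)$ is the supremum of the last expectation in \eqref{identity}.

Next, $\tau_\delta\uparrow\tau$ a.s.\ as $\delta\downarrow0$. This is clear if $\tau_\delta$ is
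eventually constant or tends to infinity. Otherwise its limit is a predictable time at which the
left limit of $U$ is $0$, and $N$ has no atom at such a time. By \eqref{omega} and dominated
convergence,
\begin{equation}\label{Fdelta}
F(x)=\lim_{\delta\downarrow0}F_\delta(x),\qquad
F_\delta(x):=\sup\E_x\int_0^\theta\e^{-qt}h(U(t))\dd t ,
\end{equation}
where the supremum is over all strategies, all $R$ and all bounded stopping times
$\theta\leq\tau_\delta\wedge\tau_R^+$. In particular, waiting for a short time shows that
\begin{equation}\label{positive}
h(x)>0\quad\text{implies}\quad F(x)>0 .
\end{equation}

\subsection{Stability}

Fix $R$ and \emph{freeze} the coefficients outside $[0,R]$, that is, evaluate them at $x^+\wedge R$.
Then the bounds in (A1) hold on the whole line. Let $\cI(Y)$ denote the sum of the three integrals
in \eqref{sde}, with frozen coefficients and with $Y$ in place of $U$. For a process
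$e=\int\alpha\,\dd s+\int\beta\,\dd B+\iint\zeta\,\dd\widetilde N$ put
\[
\|e\|_T:=\E\int_0^T\Big(|\alpha|+\beta^2+\int\psi(\zeta)\dd\nu\Big)\dd s .
\]
Doob's inequality, after splitting at $|\zeta|=1$, and (A1) give
\begin{equation}\label{doob}
\E\sup_{t\leq T}|e(t)|\leq C\big(\|e\|_T+\|e\|_T^{1/2}\big),\qquad
\|\cI(Y)-\cI(Y')\|_T\leq C\,\E\int_0^T\big(|Y-Y'|\wedge R\big)\dd t .
\end{equation}
In an equation $Y=X-L$, \emph{reflection at} $b$ means that $L(t)=\sup_{s\leq t}(X(s)-b)^+$. The
proof of the next lemma follows the method of \cite{YW,FL}.

\begin{lemma}\label{stable}
Let $L$ be either a given adapted nondecreasing c\`adl\`ag process, or reflection at $b$. Then
$Y=x+\cI(Y)-L$ has a pathwise unique solution. Suppose that
\[
Y_n=x_n+\cI(Y_n)+e_n-L_n,\qquad x_n\to x,\quad\|e_n\|_T\to0,
\]
where $L_n=L$ in the first case and $L_n$ is reflection at $b_n\to b$ in the second. Then
$\E\sup_{t\leq T}|Y_n(t)-Y(t)|\to0$.
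\end{lemma}

\begin{proof}
We first show that any such sequence converges to a solution. In the second case we may assume
$b_n=b$: replace $Y_n$ by $Y_n+b-b_n$, and use \eqref{doob} to absorb the change into $x_n$ and $e_n$.

For $k\geq1$ choose an even convex $C^2$ function $\phi$ with bounded second derivative such that
\[
|u|-1/k\leq\phi(u)\leq|u|,\qquad|\phi'|\leq1,\qquad\phi''(u)\leq1/(k|u|).
\]
Let $\Theta(u,s):=\phi(u+s)-\phi(u)-s\phi'(u)$. Always $\Theta(u,s)\leq2|s|$. If $u\neq0$ and
$u(u+s)\geq0$, then $|u+ts|\geq(1-t)|u|$ for $t\in[0,1]$, and Taylor's formula gives
$\Theta(u,s)\leq s^2/(k|u|)$. We use the second bound when $z\in\cZ_0$ and $|\Delta_{x,y}(z)|\leq1$,
and the first one otherwise. By (A1),
\[
\int\Theta(x-y,\Delta_{x,y})\dd\nu+\phi''(x-y)|\sigma(x)-\sigma(y)|^2\leq C|x-y|+C/k .
\]
The error terms are controlled by
$\Theta(u,s+\zeta)\leq\Theta(u,s)+C_k\big(\psi(\zeta)+|\zeta|(|s|\wedge1)\big)$, by
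$|\Delta_{x,y}|\leq2\bar\gamma$, and by the Cauchy--Schwarz inequality.

Apply It\^o's formula to $\phi(Z)$, where $Z=Y_n-Y_m$. In the first case $L$ cancels. In the second
case the reflection terms contribute a nonpositive amount. Indeed, $L_n$ grows only when
$Y_n=b\geq Y_m$, and symmetrically for $L_m$, while at a jump the map $y\mapsto y\wedge b$ can only
decrease $|Z|$. Hence, for $t\leq T$,
\[
\E|Z(t)|\leq|x_n-x_m|+C\int_0^t\E|Z(s)|\dd s+\frac{1+CT}{k}
+C_k\big(\|e_n-e_m\|_T+\|e_n-e_m\|_T^{1/2}\big).
\]
Use Gronwall's inequality, and let $n,m\to\infty$ and then $k\to\infty$. This gives
$\sup_{t\leq T}\E|Z(t)|\to0$. By \eqref{doob} and the Lipschitz continuity of the reflection map,
$\E\sup_{t\leq T}|Z(t)|\to0$, and the limit of $(Y_n)$ solves the equation.

Uniqueness follows by alternating two solutions. For existence, take the Euler scheme
$Y_n=x+\cI(Y_n^\flat)-L_n$ with $Y_n^\flat(t)=Y_n(\lfloor nt\rfloor/n)$. The frozen coefficients are
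bounded in the sense of (A1), so $Y_n(t)-Y_n^\flat(t)\to0$ in probability for a.e.\ $t$. By
\eqref{doob}, the scheme is a sequence of the above kind.
\end{proof}

The same computation gives uniqueness up to a stopping time. As usual, pathwise uniqueness and
continuity in $x$ make the reflected solution a strong Markov process.

\section{The optimal strategy in a regularized model}\label{sec:reg}

In this section and the next we assume one of the following:
\begin{center}
(a) (G) and (Q) hold;\qquad (b) there are no losses and $h$ is nonincreasing.
\end{center}
Fix $0<\eps<\delta<\bar x$. We move the ruin level to $\delta$, add $\eps$ to the volatility and
shorten each jump by $\eps$:
\[
\sigma_\eps:=\sigma+\eps,\qquad\gamma_\eps:={\rm sgn}(\gamma)(|\gamma|-\eps)^+ .
\]
The functions $\mu$ and $h$ are left unchanged. The new coefficients satisfy (A1), because
$\gamma\mapsto\gamma_\eps$ is a contraction and $x+\gamma_\eps$ is the median of $x$,
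$x+\gamma-\eps$ and $x+\gamma+\eps$. The jumps now have locally finite intensity, and the generator is
\[
\cA_\eps f=\tfrac12\sigma_\eps^2f''+\mu_\eps f'+\cJ f,\qquad
\cJ f(x):=\int\big[f(x+\gamma_\eps(x,z))-f(x)\big]\nu(\dd z),
\]
with the continuous drift $\mu_\eps:=\mu-\int\gamma_\eps\dd\nu$. Put $\cD f:=qf-h-\cJ f$, so that
\begin{equation}\label{split}
(\cA_\eps-q)f+h=\tfrac12\sigma_\eps^2f''+\mu_\eps f'-\cD f .
\end{equation}
In Step 1 we solve the optimality equation, and in Step 2 we determine the shape of the solution.
\\

\noindent
{\em Step 1: A solution of the optimality equation}
\\
Let $\mathcal C$ be the Banach space of continuous functions on $[\delta,\bar x]$ that vanish at
$\delta$. We extend them by $0$ to the left and by a constant to the right. For $f\in\mathcal C$ the
function $\cD f$ is continuous. Define, for $x\in[\delta,\bar x]$,
\[
s(x):=\exp\int_\delta^x\frac{2\mu_\eps}{\sigma_\eps^2},\qquad
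I(x):=\int_\delta^x\frac{2s\,\cD f}{\sigma_\eps^2},\qquad
\underline I(x):=\min_{[x,\bar x]}I,\qquad
\Phi f(x):=\int_\delta^x\frac{I-\underline I}{s}.
\]
The map $\Phi$ is Lipschitz from $\mathcal C$ into $C^1[\delta,\bar x]$, so it is continuous and
compact on $\mathcal C$. By Schaefer's theorem \cite[Thm.\ 11.3]{GT}, such a map has a fixed point
if the solutions of $f=t\Phi f$, $0<t\leq1$, form a bounded set.

Let $f\not\equiv0$ be one of these solutions. It is nondecreasing, and $f'=0$ exactly where
$I=\underline I$. We shall use the following immediate observation twice:
\begin{equation}\label{back}
\text{if } f'(y)=0\text{ and }\cD f>0\text{ on }(x,y],\text{ then } f'=0\text{ on }[x,y].
\end{equation}
Let $\ell$ and $b$ be the infimum and the supremum of $\{f'>0\}$. Since $f'(\bar x)=0$, we have
$f'(b)=0$, and \eqref{back} shows that $\cD f(b)\leq0$. Also $\cJ f(b)\leq0$, because $f$ is maximal
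at $b$. Therefore
\begin{equation}\label{apriori}
0<q\|f\|_\infty=qf(b)\leq h(b).
\end{equation}
This is the required bound, so $\Phi$ has a fixed point $f$.

If $f\equiv0$, put $\ell=b=\delta$. On $(\delta,\ell)$ and on $(b,\bar x)$ the function
$I=\underline I$ is nondecreasing, so $\cD f\geq0$ there. On $[\bar x,\infty)$ we have $\cD f\geq0$
by (A3). By \eqref{split},
\begin{equation}\label{outside}
(\cA_\eps-q)f+h\leq0\quad\text{on }(\delta,\ell)\cup(b,\infty).
\end{equation}
If $f\not\equiv0$, it also follows that $\cD f(b)=0$.
\\

\noindent
{\em Step 2: No dividends are paid between $\ell$ and $b$}
\\
We claim that $\underline I$ is constant on $[\ell,b]$. This function is nondecreasing and
Lipschitz. It is locally constant on $\{I>\underline I\}$, and $\underline I'=I'$ a.e.\ on
$\{I=\underline I\}$. So if the claim fails, there is an $x_2\in(\ell,b)$ with $f'(x_2)=0$ and
$\cD f(x_2)>0$. Let $x_1\in[\ell,x_2)$ be the smallest point such that $\cD f>0$ on $(x_1,x_2]$. By
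\eqref{back}, $f$ is constant on $[x_1,x_2]$. The definition of $\ell$ then forces $x_1>\ell$, and
hence $\cD f(x_1)=0$.

Write $f=g+k$ with $g(x):=f(x\wedge x_1)$. The function $k$ is nondecreasing, vanishes on
$(-\infty,x_2]$, and attains its positive maximum at $b$. From $\cD g=\cD f-qk+\cJ k$ we obtain
\begin{equation}\label{three}
\cD g(x_1)=\cJ k(x_1)\geq0,\qquad\cD g(x_2)>\cJ k(x_2),\qquad\cD g(b)\leq-qk(b)<0 .
\end{equation}
Gains do not contribute to $\cJ g(x)$ for $x\geq x_1$. For $y<x$, the inequality $x+\gamma_\eps<y$
is equivalent to $x+\gamma<y-\eps$. Thus
\begin{equation}\label{Dg}
\cD g(x)=qf(x_1)-h(x)+\int_\delta^{x_1}K(x,y-\eps)f'(y)\dd y=qf(x_1)-H(x),\qquad x\geq x_1,
\end{equation}
where $H$ is the function \eqref{H} with $c=x_1-\eps$ and $\rho(y)=f'(y+\eps)$.

In case (b), $H=h$ and $\cD g$ is nondecreasing on $[x_1,\infty)$, which contradicts \eqref{three}.
In case (a), we have
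\[
\cJ k(x_i)=\int_{x_2}^b\nu\{z:x_i+\gamma(x_i,z)>y+\eps\}f'(y)\dd y,\qquad i=1,2,
\]
so $\cJ k(x_1)\leq\cJ k(x_2)$ by (G). Now \eqref{three} and \eqref{Dg} give $H(x_2)<H(x_1)<H(b)$,
which contradicts (Q). The claim is proved.

Differentiating $sf'=I-\underline I$, we see that $f$ is $C^2$ on $[\ell,b]$ and that
\begin{equation}\label{inside}
(\cA_\eps-q)f+h=0\quad\text{on }(\ell,b).
\end{equation}

\begin{proposition}\label{regprop}
Let $R\geq\bar x$, and let $Y$ solve \eqref{sde} with the coefficients $\mu,\sigma_\eps,\gamma_\eps$
frozen outside $[0,R]$ and with any adapted nondecreasing c\`adl\`ag $L$. For every bounded stopping
time $\theta\leq\tau_\delta(Y)$,
\begin{equation}\label{verif}
f(x)\geq\E_x\left[\int_0^\theta\e^{-qt}h(Y(t)\wedge R)\dd t+\e^{-q\theta}f(Y(\theta))\right].
\end{equation}
Equality holds if $L$ is reflection at $b$ and $\theta\leq\tau_\ell(Y)$. If there are no losses and
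$f\not\equiv0$, then $qf(\bar x)=h(b)$.
\end{proposition}

\begin{proof}
It\^o's formula applies up to $\tau_\delta$, since $f'$ is Lipschitz on $[\delta,\infty)$. The
process spends zero time at $\ell$ and $b$, since $\sigma_\eps>0$. The $\dd t$ terms are controlled
by \eqref{outside} and \eqref{inside}; above $R$ we use that $f$ is maximal and $h(R)\leq0$. The
terms coming from $L$ are nonpositive because $f$ is nondecreasing. They vanish for reflection at
$b$, because $f'=0$ on $[b,\infty)$. The last statement is the equation $\cD f(b)=0$.
\end{proof}

\section{The optimal strategy in the general model}\label{sec:gen}

For $0<b\leq\bar x$ let $U^b$ be the original process reflected at $b$. We continue it after ruin
using the coefficients frozen outside $[0,\bar x]$. Define
\begin{equation}\label{W}
W_b(x):=\sup_{\theta\leq\tau}\E_x\int_0^\theta\e^{-qt}h(U^b(t))\dd t ,
\end{equation}
the supremum being over stopping times. By \eqref{omega} and the Markov property,
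\[
\E_x\int_0^\tau\e^{-qt}|h(U^b(t))|\dd t\leq M:=\frac{\omega(1)}{1-\e^{-q}} .
\]
Hence $W_b\leq M$, and $W_b\leq F$ by \eqref{identity}. Also, $W_b$ is constant on $[b,\infty)$.

The reward process $Z(t)=\int_0^{t\wedge\tau}\e^{-qs}h(U^b(s))\dd s$ is continuous on $[0,\infty]$
and dominated by an integrable random variable. For such a reward, optimal stopping theory
\cite{EK,ELM} states that the Snell envelope is $Z(t)+\e^{-qt}W_b(U^b(t))1_{t<\tau}$, and that the
first time at which it equals $Z$ is optimal. The supermartingale property of the envelope gives,
for every bounded stopping time $S\leq\tau$,
\begin{equation}\label{dpp}
W_b(x)\leq\sup_\theta\E_x\int_0^{\theta\wedge S}\e^{-qt}h(U^b(t))\dd t
+\E_x\left[\e^{-qS}F(U^b(S))\right].
\end{equation}
We proceed in three steps. Step 1 shows that $F$ is a limit of functions $W_b$. Step 2 shows that
the limiting barrier attains the value, which needs care because the ruin time is not a continuous
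function of the path. Step 3 finds the liquidation level.
\\

\noindent
{\em Step 1: Barriers approach the value}
\\
Fix $\delta$. Choose $\eps_n\downarrow0$ such that the corresponding objects $f_n,\ell_n,b_n$ of
Section~\ref{sec:reg} satisfy $b_n\to b(\delta)\in[\delta,\bar x]$. We show that, for all $x>0$,
\begin{equation}\label{sandwich}
F_{2\delta}(x)\leq\liminf_nf_n(x)\leq\limsup_nf_n(x)\leq W_{b(\delta)}(x)\leq F(x).
\end{equation}
The regularized equation is of the form considered in Lemma~\ref{stable}, with
\[
\|e_n\|_T\leq T\eps_n^2+T\int(\eps_n\wedge\bar\gamma)^2\dd\nu\to0 .
\]

For the first inequality, take a strategy $(U,L)$, a level $R\geq\bar x$ and a stopping time
$\theta\leq\tau_{2\delta}\wedge\tau_R^+\wedge T$. Let $Y_n$ solve the regularized equation with
dividend process $L(\cdot\wedge\theta)$. By Lemma~\ref{stable}, $Y_n\to U$ uniformly on $[0,\theta]$
in probability, and so $\prob(\tau_\delta(Y_n)<\theta)\to0$. Apply \eqref{verif} at
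$\theta\wedge\tau_\delta(Y_n)$. Since $f_n\geq0$ and $h$ is continuous on $[\delta,R]$, we get
$\liminf f_n(x)\geq\E_x\int_0^\theta\e^{-qt}h(U)\dd t$.

For the third inequality, let $Y_n$ be the regularized process reflected at $b_n$, and let
$\theta_n:=\tau_{\ell_n}(Y_n)\wedge T$. By the equality in \eqref{verif} and by \eqref{apriori},
\[
f_n(x)\leq\E_x\int_0^{\theta_n}\e^{-qt}h(Y_n(t))\dd t+C_\delta\e^{-qT}.
\]
Now $Y_n\to U:=U^{b(\delta)}$ uniformly on $[0,T]$ in probability, so
$\prob(\tau_{\delta/2}(U)<\theta_n)\to0$. The expectation above therefore differs by $o(1)$ from
$\E_x\int_0^{\theta_n\wedge\tau_{\delta/2}(U)}\e^{-qt}h(U)\dd t$, which is at most $W_{b(\delta)}(x)$.
Letting $n\to\infty$ and then $T\to\infty$ proves \eqref{sandwich}.

Choose $\delta_k\downarrow0$ such that $b^k:=b(\delta_k)$ converges to some $b\in[0,\bar x]$. By
\eqref{Fdelta} and \eqref{sandwich},
\begin{equation}\label{limit}
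W_{b^k}(x)\to F(x),\qquad x>0.
\end{equation}
In particular $F\leq M$, and $F$ is constant on $(b,\infty)$. If $b=0$, then $F$ is constant. From
now on we assume that $F$ is not constant, so that $b>0$.
\\

\noindent
{\em Step 2: The limiting barrier attains the value}
\\
Write $U=U^b$ and $U_k=U^{b^k}$, both started from $x$. For $\delta,T>0$ let
\[
S:=\tau_\delta(U)\wedge T,\qquad S_k:=S\wedge\tau_{\delta/2}(U_k).
\]
Inequality \eqref{dpp} for $U_k$ gives
\[
W_{b^k}(x)\leq W_b(x)+\E_x\int_0^{S_k}|h(U_k)-h(U)|\dd t+\E_x\left[\e^{-qS_k}F(U_k(S_k))\right].
\]
By Lemma~\ref{stable}, the middle term tends to $0$, $\prob(S_k\neq S)\to0$, and $U_k(S_k)\to U(S)$
in probability. Since $F$ is bounded and nondecreasing, letting $k\to\infty$ and then $T\to\infty$
yields
\begin{equation}\label{gap}
F(x)\leq W_b(x)+\E_x\left[\e^{-q\tau_\delta}F_+(U(\tau_\delta))1_{\tau_\delta<\infty}\right],
\end{equation}
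where $F_+(y)$ is the right limit of $F$ at $y$.

Let $\delta\downarrow0$. On $\{\tau=\infty\}$ the variable under the expectation tends to $0$. If
$\tau_\delta=\tau<\infty$ for some $\delta$, then ruin is caused by a jump from a positive level. By
(A2) and the compensation formula, this jump a.s.\ lands strictly below $0$, where $F_+=0$. There
remains the event
\[
A:=\{\tau_\delta<\tau<\infty\text{ for all }\delta>0\},
\]
on which $U(\tau-)=0$. Hence $F(x)\leq W_b(x)+F_+(0)\prob_x(A)$.

We show that $F_+(0)>0$ implies $\prob_x(A)=0$. Choose $t_0>0$ with $\omega(t_0)\leq F_+(0)/2$, and
put $S':=t_0\wedge\tau^+_{b/2}$. Start the processes from $y\in(0,b/2)$. If $b^k>b/2$, then $U_k$ and
$U$ first exceed $b/2$ at the same time, and they agree before that time. So \eqref{dpp} at
$S'\wedge\tau$, together with \eqref{omega} and \eqref{limit}, gives
\[
F_+(0)\leq F(y)\leq\omega(t_0)+M\,\prob_y(\tau>S').
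\]
Thus $\prob_y(\tau>S')\geq p:=F_+(0)/(2M)$ for all $y\in(0,b/2)$.

Fix $T$, and for $\delta<b/2$ let $A_\delta:=\{\tau_\delta<\tau,\ \tau_\delta\leq T\}$. These events
decrease to $A\cap\{\tau\leq T\}$. Let $B_\delta\subset A_\delta$ be the event that, after
$\tau_\delta$, the process survives for a time $t_0$ or exceeds $b/2$ before ruin. The strong Markov
property gives $\prob_x(B_\delta)\geq p\,\prob_x(A_\delta)$. On the other hand $1_{B_\delta}\to0$
a.s., because $\tau_\delta\uparrow\tau$ and $U(\tau-)=0$ on $A$. So $\prob_x(A)=0$. In all cases we
conclude that
\[
F=W_b .
\]

\noindent
{\em Step 3: The liquidation level}
\\
The function $W_b$ is lower semicontinuous on $(0,\infty)$. To see this, note that in \eqref{W} it
suffices to take bounded times $\theta\leq\tau_{2\delta}$ with $\delta>0$. The process started from a
nearby point may be stopped at the minimum of $\theta$ and its own time $\tau_\delta$, and
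Lemma~\ref{stable} applies. Since $F=W_b$ is also nondecreasing, $\{F=0\}=(-\infty,\ell]$ for some
$\ell\in[0,b)$. The optimal time in \eqref{W} is therefore $\tau_\ell$. By \eqref{identity}, the band
strategy $(\ell,b)$ has payoff $x+W_b(x)=v(x)$.

Two further facts follow. First, $h$ is positive somewhere, because $F\not\equiv0$. If $h$ is
nonincreasing, it is then positive near $0$, and $\ell=0$ by \eqref{positive}. Second, suppose that
there are no losses. Proposition~\ref{regprop} and \eqref{sandwich} give
$qF_{2\delta}(\bar x)\leq h(b(\delta))\leq qF(\bar x)$ for small $\delta$, and hence $qF(b)=h(b)$.

Together, the three steps prove our main theorem.

\begin{theorem}\label{main}
Assume {\rm(A1)--(A3)}, and suppose that either
\begin{itemize}
\item[\rm(a)] conditions {\rm(G)} and {\rm(Q)} hold, or
\item[\rm(b)] there are no losses and $h$ is nonincreasing.
\end{itemize}
Then either $v(x)-x$ is constant, or there are levels $0\leq\ell<b\leq\bar x$ such that the band
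strategy $(\ell,b)$ is optimal among all strategies, for every initial capital. In the latter case,
$\ell=0$ if $h$ is nonincreasing, and $qv(b)=\mu(b)+r(b)$ if there are no losses.
\end{theorem}

\begin{remark}
Up to the standing assumptions, case (b) contains the barrier optimality statements of \cite{SLG},
\cite{BKY} and \cite{MPdual}. It shows that the diffusion condition $\mu'\leq q$ remains sufficient
when upward jumps with arbitrary level-dependent rates and sizes are added, provided that $\mu$ is
read as the total mean drift.
\end{remark}

\section{Necessity of the conditions}\label{sec:nec}

Conditions (a) and (b) do not change when a constant is added to $h$. We therefore fix a locally
Lipschitz function $h_0$ on $[0,\infty)$ with $h_0(x)\to-\infty$ as $x\to\infty$. Let $\mathcal M$
be the class of all models that satisfy (A1) and (A2) and whose net profit rate is $h_0+\kappa$ for
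some constant $\kappa$.

\begin{theorem}\label{converse}
{\rm(i)} All models in $\mathcal M$ with $r=0$, no losses and gains satisfying {\rm(G)} have a
one-band solution if and only if $h_0$ is unimodal.

{\rm(ii)} All models in $\mathcal M$ with $r=0$ and no losses have a one-band solution if and only
if $h_0$ is nonincreasing.

{\rm(iii)} Fix losses of finite intensity, given by a finite measure $\nu$ and a coefficient
$\gamma\leq0$ that satisfies {\rm(A1)} with $\cZ_0=\emptyset$ and {\rm(A2)}. All models in
$\mathcal M$ with these losses and gains satisfying {\rm(G)} have a one-band solution if and only if
$h_0$ and $K$ satisfy {\rm(Q)}.
\end{theorem}

Parts (i) and (ii) concern de Finetti's problem itself. In part (iii) the running reward is allowed
to vary with the model.

\begin{proof}
Sufficiency is Theorem~\ref{main}. We construct a counterexample in each case.

(i) If $h_0$ is not unimodal, choose $0<x_1<x_2<x_3$ and $\kappa$ such that $h=h_0+\kappa$ is
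negative at $x_2$ and positive at $x_1$ and $x_3$. Take $\sigma=0$ and $\mu(x)=h(x)+qx$, and let
exponential gains with mean $m$ arrive at rate $1$. Between gains the surplus decreases at rate
$p(x)=m-\mu(x)$. Choose $\bar x>x_3$ with $h\leq-1$ on $[\bar x,\infty)$, and
\[
0<\beta<\min\{1,-h(x_2),h(x_3)/q\}.
\]
Let $\phi$ be a concave nondecreasing $C^2$ function with $\phi(0)=0$, $\phi'>0$ on $[0,\bar x]$ and
$\phi=\beta$ on $[\bar x+1,\infty)$. For large $m$ we have $p>0$ on $[0,\bar x+1]$, and the generator
$\cA$ satisfies
\[
(\cA-q)\phi+h\leq-p\phi'+\beta+h\leq0 .
\]
It\^o's formula and \eqref{Fdelta} give $F\leq\phi\leq\beta$. As $F(x_1)>0$ by \eqref{positive}, $F$
is not constant.

Suppose that a band strategy $(\ell,b)$ is optimal. Then $\ell<x_1$. Suppose also that $b<x_3$.
Starting from $x_3$, wait until the time $S$ at which a gain occurs or the surplus has decreased by
a small amount, and then follow the band strategy. Since $h>q\beta\geq qF(b)$ near $x_3$, the excess
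payoff is
\[
\E\left[\int_0^S\e^{-qt}h(U)\dd t+\e^{-qS}F(b)\right]>F(b)=F(x_3),
\]
which is impossible. So $\ell<x_2<b$.

Now start from $x_2$, and let $u(t)$ be the decreasing path followed before the first gain.
Conditioning on that gain gives, for small $t>0$,
\[
F(x_2)\leq\int_0^t\e^{-(q+1)s}\big(h(u(s))+\beta\big)\dd s+\e^{-(q+1)t}F(u(t))<F(u(t)).
\]
This contradicts the monotonicity of $F$.

(ii) If $h_0$ is not nonincreasing, choose $0<x_1<x_2<x_3$ and $\kappa$ with $h(x_2)<0<h(x_3)$, and
build the model as in (i). Add gains of size $x_3-x_1$ at rate $\Lambda\chi(x)$, where $\chi\geq0$ is
Lipschitz with compact support in $(0,x_2)$ and $\chi(x_1)=1$. These gains are compensated, so $\mu$
does not change. Since $\phi$ is concave, we still have $F\leq\phi$.

The dynamics near $x_2$ and $x_3$ are unchanged. In particular, $F\geq c_0>0$ near $x_3$, with $c_0$
independent of $\Lambda$. Waiting for a short time $t$ at $x_1$ gives
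$F(x_1)\geq(h(x_1)+\Lambda c_0)t+o(t)$. So $F(x_1)>0$ for large $\Lambda$, and the rest of the proof
of (i) applies.

(iii) Suppose that the function $H$ in \eqref{H}, formed with $h_0$, is not unimodal for some $c$ and
$\rho$. Let $f(x):=\int_0^{x^+\wedge c}\rho$, and let $\cJ$ now denote the jump operator of the given
losses. Then $H=h_0+\cJ f$ on $(c,\infty)$, so $H$ is continuous. We can therefore choose
$c<x_1<x_2<x_3$ with
\[
H(x_2)<H(x_1)<H(x_3),\qquad H\leq H(x_1)\text{ on }[x_1,x_2].
\]
For small $\beta>0$ take a continuous $g$ with $\|g-f\|_\infty\leq\beta$ that vanishes on
$(-\infty,0]$, is smooth with $g'>0$ on $[0,x_1]$, and is constant on $[x_1,\infty)$. Put
$G:=h_0+\kappa-qg+\cJ g$, with $\kappa$ chosen so that $G(x_1)=0$. The function $G$ is Lipschitz on
$[0,x_3]$, and $G=H-H(x_1)+O(\beta)$ on $[x_1,x_3]$.

Take $\sigma=0$ and no gains. Let the drift between losses be $-G/g'$ on $[0,x_1]$ and $0$ on
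$[x_1,x_3]$. Extend $\mu$ to a locally Lipschitz function that equals $h_0(x)+qx-d(x)$ for large $x$.
Choose $r$ so that $h=h_0+\kappa$; it is bounded and continuous. Starting from $x\leq x_3$, the
surplus never exceeds $x\vee x_1$. The change of variables formula for $\e^{-qt}g(U(t))$ shows that
the excess payoff of any strategy is at most
\[
g(x)+\E_x\int_0^\tau\e^{-qt}G(U(t))1_{U(t)>x_1}\dd t ,
\]
with equality if no payment takes the surplus below $x_1$.

Hence $F=g$ on $(0,x_1]$, and $F(x_2)\leq g(x_1)+O(\beta)$. Let $\lambda:=\nu(\cZ)$. Waiting at
$x_3$ for the first atom of $N$, and then paying the excess over $x_1$, gives
$F(x_3)\geq g(x_1)+G(x_3)/(q+\lambda)$. Thus $F(x_3)>F(x_2)$ for small $\beta$, and an optimal band
strategy would need $\ell=0$ and $b>x_2$. From $x_2$, its excess payoff would be at most
\[
g(x_1)+\frac{G(x_2)}{q+\lambda}+O(\beta)<F(x_1)\leq F(x_2).
\]
So no band strategy is optimal.
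\end{proof}

\begin{remark}
In (i) we may take $h$ smooth with $h(0)>0$, and $\mu$ equal to a positive constant for large $x$.
For large $m$ this is a dual model with exponential gains and a smooth positive cost rate in which
no barrier is optimal. The existence of such a model was conjectured in \cite{MPdual}.
\end{remark}

\section{Proportional gains, investments and harvesting}\label{sec:appl}

In this section $r=0$.

\subsection{The dual model with additive and proportional gains}

Between gains let the surplus move as $\eta t+\sigma B(t)$, where $\sigma>0$ or $\eta<0$. Gains
arrive at rate $\lambda$, and a gain at level $u$ has size $\Gamma(u)=\zeta(u)+C$. Here $C\geq0$ has
finite mean and $\zeta$ is a subordinator with $\E\zeta(u)=au$; both are drawn afresh at each gain.
The case $\zeta(u)=au$ is the model of \cite{BFP}, and general $\zeta$ is the extension proposed
there. Assumption (A1) holds because $\E|\Gamma(x)-\Gamma(y)|=a|x-y|$, and
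\[
h(x)=m-(q-\lambda a)x,\qquad m:=\eta+\lambda\E C .
\]
Let $\lambda a<q$. If $m\leq0$, then $F=0$ and immediate liquidation is optimal. This covers the
setting of \cite[Section 4]{BFP}, where $m=-1$.

Let $m>0$. The relation $qF(b)=h(b)$ of Theorem~\ref{main} turns the equation $(\cA-q)F+h=0$ into a
Volterra equation for $w=F'$ on $[0,b]$:
\begin{equation}\label{volterra}
\tfrac12\sigma^2w'(x)+\eta w(x)=-(q-\lambda a)(b-x)-\mathcal Kw(x),
\end{equation}
with $w(b)=0$, where
\[
\mathcal Kw(x):=\int_x^b\big[q+\lambda\prob(x+\Gamma(x)>y)\big]w(y)\dd y .
\]
Put $\mathcal Gg(x):=2\sigma^{-2}\int_x^b\e^{2\eta(y-x)/\sigma^2}g(y)\dd y$ if $\sigma>0$, and
$\mathcal Gg:=g/|\eta|$ if $\sigma=0$. The solution of \eqref{volterra} is
\[
w_b=(q-\lambda a)\sum_{n=0}^\infty(\mathcal G\mathcal K)^n\mathcal G(b-\cdot).
\]
The $n$th term is $O(c^n/n!)$, locally uniformly in $b$.

\begin{corollary}
Let $\lambda a<q$ and $m>0$. The equation $q\int_0^bw_b(y)\dd y=m-(q-\lambda a)b$ has a unique
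positive root $b^*$. The barrier strategy at $b^*$ is optimal, and
\[
v(x)=x+\int_0^{x\wedge b^*}w_{b^*}(y)\dd y .
\]
\end{corollary}

\begin{proof}
The terms of the series are nonnegative, and they are continuous and nondecreasing in $b$. So the
root exists and is unique. By \eqref{volterra}, the nondecreasing function
$f(x)=\int_0^{x\wedge b^*}w_{b^*}$ satisfies $(\cA-q)f+h=0$ on $(0,b^*]$. Above $b^*$ the same
expression equals $h(x)-h(b^*)\leq0$. It\^o's formula, as in Proposition~\ref{regprop}, shows that
$F\leq f$ and that the barrier at $b^*$ has excess payoff $f$.
\end{proof}

Theorem~\ref{main} also covers diminishing returns. Let the gain at level $u$ be $g(u)+C$, where
$g\geq0$ is Lipschitz, concave and nondecreasing, with $\lambda g'(\infty)<q$. Then $h$ is concave
and (G) holds. There is a one-band solution even when a small company grows faster than the discount
rate.

\subsection{An insurer with risky investments}

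Suppose that the losses are claims with a L\'evy measure $\Pi$ on $(0,\infty)$, where
$\int\psi\,\dd\Pi<\infty$. Write $\overline\Pi$ for its tail.

\begin{corollary}\label{insurer}
Let $\overline\Pi$ be positive and log-convex, and let $\mu$ be concave with $\mu'(0+)\leq q$ and
$\mu'(\infty)<q$. Then a barrier (possibly at zero) is optimal, for every volatility and all gains
that satisfy {\rm(A1)} and {\rm(G)}.
\end{corollary}

\begin{proof}
The tail is continuous, so (A2) holds. We have $K(x,y)=\overline\Pi(x-y)$ and
$h(x)=\mu(x)-qx+\int_x^\infty\overline\Pi$, and $h$ decreases to $-\infty$. The function $H$ in
\eqref{H} is locally Lipschitz on $(c,\infty)$. Using right derivatives and $\pi:=-\overline\Pi'$,
\[
\frac{H'(x)}{\overline\Pi(x)}=-1-\frac{q-\mu'(x)}{\overline\Pi(x)}
+\int_0^c\frac{\pi(x-y)}{\overline\Pi(x-y)}\,\frac{\overline\Pi(x-y)}{\overline\Pi(x)}\,\rho(y)\dd y .
\]
By log-convexity, both ratios under the integral are nonincreasing in $x$. The right side is
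therefore nonincreasing, so $H'$ can change sign only from plus to minus. This is (Q).
\end{proof}

An example is an insurer that invests its surplus in an asset with mean return $\alpha<q$, where the
price is a geometric Brownian motion, possibly with upward jumps. Then $\mu$ is affine with slope
$\alpha$. The corollary thus justifies the restriction to barriers in \cite{PG}, and it extends the
barrier result of \cite{AT} from exponential to all log-convex claim tails with finite mean. For
constant coefficients and finite mean, it reduces to the condition of \cite{LR} when there are no
gains, and to the statement conjectured in \cite{YY} when there are.

\subsection{Harvesting a population exposed to catastrophes}

Consider a continuous-state branching process with immigration and logistic competition, whose
reproduction and immigration have finite means. In the form \eqref{sde}, it has
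$\mu(x)=\alpha_0+\alpha_1x-\alpha_2x^2$ with $\alpha_2>0$, and $\sigma^2(x)=\sigma_1^2x+\sigma_2^2x^2$.
Reproduction events of size $z$ occur at rate $x\,\Pi_1(\dd z)$, and immigration events at rate
$\Pi_0(\dd z)$; see \cite{FL}. In addition, let catastrophes $x\mapsto x\e^{-z}$ occur at rate
$\pi(z)\dd z$, where $\int_0^\infty(1\wedge z^2)\pi(z)\dd z<\infty$. The process $L$ is the harvest,
which ends at extinction.

\begin{corollary}
If $\e^{-z}\pi(z)$ is nonincreasing, then the harvesting problem has a one-band solution.
\end{corollary}

\begin{proof}
Reproduction is described by $\gamma(x,(z,u))=z1_{u\leq x}$ and the measure $\Pi_1(\dd z)\dd u$. So
(A1) holds with $\cZ_0=\cZ$, and (A2), (A3) and (G) are clear. The function $h(x)=\mu(x)-qx$ is
concave. With $z=\log(x/y)$ we have $-\partial_xK(x,y)=\e^{-z}\pi(z)/y$, so $K(\cdot,y)$ is convex.
Every function $H$ in \eqref{H} is therefore concave.
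\end{proof}

This extends the threshold theorem of \cite{AS} from the logistic diffusion to populations with jumps
in both directions.

\section{Topics for further research}\label{sec:open}

Three questions are left open by our analysis.
\\
(i) The ruin results of \cite{BFP} allow renewal arrivals. The state then includes the time since
the last gain, and Theorem~\ref{main} does not apply. One would like an analogue of (Q) that gives
age-dependent levels $\ell$ and $b$.
\\
(ii) Theorem~\ref{converse}(iii) uses a running reward and losses of finite intensity. For $r=0$ it
may be enough to impose (Q) for a smaller class of weights $\rho$.
\\
(iii) With fixed transaction costs or bounded dividend rates, the excess value need no longer be
monotone. It would be interesting to know whether (G) and (Q) still lead to strategies of the
simplest form.

\end{document}
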